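\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cA}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dv}{div}

\title{Regular Models and the Number of Hyperelliptic Curves}
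\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C:y^2=f(x)$ range over the hyperelliptic curves of genus $g\geq2$ over $\Q$, and let $\omega^2(C)$ be the self-intersection of the dualising sheaf of the minimal regular model, with the hyperbolic metric. We prove unconditionally that the number of isomorphism classes with $\omega^2(C)\leq\log X$ is asymptotic to $cX^{(2g+3)/(2g-2)}$, where $c$ is a sum of two Euler products. One of them counts the curves with a rational Weierstrass point, which therefore have positive density. We also determine the joint distribution of the reduction types at any finite set of primes, including $2$.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we count hyperelliptic curves over $\Q$, up to isomorphism, by an invariant of their minimal regular model. We also determine how often each type of reduction occurs.

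\subsection{Overview}
The minimal regular model $\mathcal C/\Z$ of a curve and its dualising sheaf govern the periods, Tamagawa numbers and heights of the curve. For a single hyperelliptic curve they can often be read off from the clusters formed by the roots of an equation (\cite{DDMM}, \cite{Mus1}, \cite{Mus2}). Much less is known about how they vary over all curves of a given genus.

Statistical results in genus $g\geq2$ order equations by their size. This is not comparable with the invariants of $\mathcal C$: when three roots come together at some place, those invariants can be far smaller than the equation suggests. To count by them, one has to show that such clusters are rare, uniformly in the primes involved. These primes can be much larger than the coefficients.

We solve this problem for the self-intersection $\omega^2(C)$ of $\omega_{\mathcal C/\Z}$ with the hyperbolic metric. Up to normalisation this is the canonical, or K\"ahler--Einstein, height of $\mathcal C$ (\cite{Oda}, \cite{AB}). It is the arithmetic counterpart of the invariant $K^2$ of a fibred surface. We prove the following.

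\emph{Fix $g\geq2$. Among the hyperelliptic curves of genus $g$ over $\Q$ with $\omega^2(C)\leq\log X$, as $X\to\infty$:
\begin{enumerate}[label=(\roman*)]
\item the number of isomorphism classes is asymptotic to $cX^{(2g+3)/(2g-2)}$;
\item a positive proportion, less than $1$, have a rational Weierstrass point;
\item the reduction types have a limiting distribution, given by local integrals.
\end{enumerate}}

No restriction is placed on the reduction at any prime, and no conjecture is assumed. As far as we know, this is the first asymptotic count in genus $\geq2$ over a number field by an invariant of the minimal regular model. For $g=2$ it counts all curves. Our estimates do not suffice to count by the Faltings height, by the minimal discriminant, or by $\omega^2$ with Arakelov's metric. On the Faltings height we obtain only Corollary \ref{cor:main}(iii).

\subsection{Main results}
As in \cite{Mus1}, a hyperelliptic curve over a field $K$ is a smooth double cover of $\P^1_K$. Set
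\[n=2g+2,\qquad \sigma=\frac{n+1}{n-4}=\frac{2g+3}{2g-2}.\]
Let $V$ be the space of binary forms $f=\sum_{k=0}^na_kx^{n-k}z^k$. Write $V^\circ(A)$ for the forms over a ring $A$ with non-zero discriminant, and $C_f$ for the curve $y^2=f(x,z)$. For $f\in V^\circ(\Q_v)$, let $W_v(f)$ be the number of roots of $f$ in $\P^1(\Q_v)$.

The constants involve three objects. The first is a decomposition $\omega^2(C_f)=\sum_v\Omega_v(f)$ into local terms (\S\ref{sec:local}). The second is the notion of a \emph{reduced} equation over $\Z_p$, with a multiplicity $\nu_p(f)\geq1$ (Definition \ref{def:red}). The third is Julia's covariant point $\tau(f)$ in the upper half plane (\S\ref{sec:inf}). Let $\cF$ be the standard fundamental domain of $\SL_2(\Z)$, and let $df=da_0\cdots da_n$.

\begin{defn}
A \emph{test function} at $v$ is a bounded continuous function on $V^\circ(\Q_v)$, locally constant if $v$ is finite, which depends only on the $\Q_v$-isomorphism class of $C_f$. Put
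\[\mu_p(\phi)=\int_{f\text{ reduced}}\phi(f)\,\frac{e^{-\sigma\Omega_p(f)}}{\nu_p(f)}\,df,\qquad
\mu_\infty(\phi)=\frac12\int_{\Omega_\infty(f)\leq0,\ \tau(f)\in\cF}\phi(f)\,df.\]
\end{defn}

Consider the isomorphism classes of hyperelliptic curves $C/\Q$ of genus $g$ with $\omega^2(C)\leq\log X$. Let $\cH^1(X)$ consist of those with a rational Weierstrass point, and $\cH^0(X)$ of the others.

\begin{thm}[Asymptotic count]\label{thm:main}
Let $g\geq2$. The sets $\cH^i(X)$ are finite and $|\cH^i(X)|\sim c_iX^\sigma$, where
\[c_0=\prod_v\mu_v(1),\qquad c_1=\frac1{2g}\prod_v\mu_v(W_v)\]
are finite and positive. More generally, if $\phi_v$ are test functions, equal to $1$ for almost all $v$, then
\begin{align*}
\lim_{X\to\infty}X^{-\sigma}\sum_{C\in\cH^0(X)}\prod_v\phi_v(C)&=\prod_v\mu_v(\phi_v),\\
\lim_{X\to\infty}X^{-\sigma}\sum_{C\in\cH^1(X)}\prod_v\phi_v(C)&=\frac1{2g}\prod_v\mu_v(W_v\phi_v).
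\end{align*}
\end{thm}

The Faltings height $h_F(C)$ is the Arakelov degree of the lattice of integral differentials $H^0(\mathcal C,\omega_{\mathcal C/\Z})$, with the $L^2$-metric.

\begin{cor}\label{cor:main}
Order the hyperelliptic curves of genus $g$ over $\Q$ by $\omega^2$.
\begin{enumerate}[label=(\roman*)]
\item Those with a rational Weierstrass point have density $c_1/(c_0+c_1)$.
\item In each of the families $\cH^0$ and $\cH^1$, the reduction types and Tamagawa numbers at finitely many primes have a limiting distribution, in which different primes are independent.
\item For every $\epsilon>0$ there is a constant $A$ such that $|\omega^2(C)-(4-4/g)h_F(C)|\leq A$ outside a set of upper density less than $\epsilon$.
\end{enumerate}
\end{cor}

\subsection{Adelic cluster picture}
To a form over $\Z$ we attach a finite set $T$ of points $P$, each with a multiplicity $m_P$ and a weight $w_P$ (Definition \ref{def:T}). Above a prime $p$, these are the points of multiplicity at least $3$ of the branch divisor in $\P^1_{\Z_p}$, including infinitely near ones. At infinity they are clusters of complex roots. The set $T$ does not determine the regular model. It does bound $\omega^2$ from below, by a formula which is the same at tame, wild and archimedean places.

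\subsection{Example}
Let $g=2$, so that $\sigma=7/2$. For a prime $p\geq5$, take $f=(x^3-p^6z^3)(x^3+z^3)$. Above $p$ the set $T$ has two points, both of multiplicity $3$ and weight $\log p$. The minimal regular model replaces the singular point of the Weierstrass model by a genus $1$ curve $E$ with $E^2=-1$. Its dualising sheaf is the pull-back of that of the Weierstrass model, twisted by $-E$. Hence $\Omega_p(f)=-\log p$, and the bound of Lemma \ref{lem:fin}(i) is attained.

\subsection{Related works of other authors}
In genus $1$, Hortsch \cite{Hort} counts elliptic curves by Faltings height. Chan and Koymans \cite{CK} count them by minimal discriminant, assuming the $abc$ conjecture. Conjectures for general moduli stacks are proposed in \cite{ESZB} and \cite{DY}.

In higher genus, curves with a marked Weierstrass point have been studied in the order given by the weighted size of a monic equation (\cite{BG}, \cite{JP}), and over function fields in \cite{HP}. Bhargava \cite{Bha} orders all equations by their coefficients. In that order the curves with a rational Weierstrass point have density $0$. Corollary \ref{cor:main}(i) is instead an arithmetic analogue of Horikawa's family of double covers with disconnected branch locus \cite{Hori}.

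The closest work to ours is that of Bhargava and Yang \cite{BY}, who count $\SL_2(\Z)$-classes of irreducible binary forms by Julia invariant. Their averaging method is used in \S\ref{sec:count}. The main new result is the uniformity estimate, Theorem \ref{thm:tail}, which allows one to pass from forms to regular models.

Our lower bounds for $\omega^2$ are instances of the extremal properties of canonical models and metrics studied in \cite{Oda} and \cite{AB}. Reduced equations are a variant of the minimal equations of Liu \cite{Liu96}. Appendix \ref{app:A} is a form of an inequality of Yuan and Zhang \cite{YZ}, proved by the method of Xiao \cite{Xia}. Appendix \ref{app:B} is close to results of Schrettner \cite{Sch}.

\subsection{Strategy and outline of the paper}
The proof has three steps.
\begin{itemize}
\item We bound $\omega^2$ from below in terms of $T$.
\item We count the forms with given $T$ as curves on a blow-up of $\P^1_\Z$. An irreducible factor of negative self-intersection is rigid. One of positive self-intersection is a small section of a nef line bundle. The resulting bound can be summed over all $T$.
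\item For bounded $T$ we count lattice points. The main body of the fundamental domain gives $c_0$, and its cusp gives $c_1$.
\end{itemize}
The local terms are defined in \S\ref{sec:local}, and the set $T$ in \S\ref{sec:clusters}. The three steps occupy \S\ref{sec:lower}, \S\ref{sec:tail} and \S\ref{sec:count}.

\subsection{Notation}
Implied constants depend only on $g$ in \S\S\ref{sec:local}--\ref{sec:tail}. Intersection numbers above $p$ include the factor $\log p$. Line bundles are written additively.
\begin{center}
\begin{tabular}{l@{\quad}l}
$\varpi$ & the double cover $C_f\to\P^1$\\
$\eta_f$ & $(z\,dx-x\,dz)/y$\\
$f=dF$ & reduced form, with $d\geq1$ squarefree and $F$ primitive (\ref{def:red})\\
$\Sigma_p$ & primitive forms over $\Z_p$ with no point of multiplicity $\geq3$\\
$\ell$, $\rho$ & logarithmic size and chordal distance (\S\ref{sec:inf})\\
$r_{ij},r_i,s_i$ & depths of complex roots (\ref{def:Tinf})\\
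$T,m_P,w_P$ & adelic cluster picture, multiplicities, weights (\ref{def:T})
\end{tabular}
\end{center}

\section{Local self-intersections}\label{sec:local}
Multiplication by $\eta_f$ identifies $\varpi^*\mathcal O(g-1)$ with $\omega_{C_f}$. We use this identification throughout.

\subsection{Finite places}
Let $f\in V^\circ(\Q_p)$. Choose a regular model $\cX/\Z_p$ of $C_f$ on which $\varpi$ extends to a morphism to $\P^1_{\Z_p}$. It carries three extensions of $\omega_{C_f}$: its dualising sheaf $\cK$, the pull-back $\cP$ of the dualising sheaf of the minimal regular model, and $\cL=\varpi^*\mathcal O(g-1)$. Both $\cP$ and $\cL$ are nef on the special fibre. The divisor $\cK-\cP$ is effective, and $\cP$ has degree $0$ on each of its components \cite[\S9.3]{Liu}.

Two extensions $D,D'$ of $\omega_{C_f}$ as $\Q$-line bundles differ by a vertical $\Q$-divisor. We write $D'^2-D^2$ for $(D'-D)\cdot(D'+D)$. These differences add up as the notation suggests.

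\begin{defn}
Put $\Omega_p(f)=\cP^2-\cL^2$. By the projection formula it does not depend on $\cX$.
\end{defn}

\begin{lem}\label{lem:neg}
Suppose $D$ is nef on the special fibre, and has degree $0$ on every component where $D'-D$ has positive coefficient. Then $D'^2-D^2\leq0$.
\end{lem}
\begin{proof}
With $Z=D'-D$ we have $D'^2-D^2=2D\cdot Z+Z^2$. The first term is $\leq0$ by assumption, and the second because $Z$ is vertical.
\end{proof}

\subsection{The infinite place}
For a positive definite hermitian form $h$ on $\C^2$, let $L_h$ be $\mathcal O(1)$ on $\P^1_\Z$ with the metric $\|G\|(\xi)=|G(\xi)|/\sqrt{h(\xi)}$. Recall that
\begin{equation}\label{eq:Lh}
L_h^2=\tfrac12+\tfrac12\log\det h,\qquad L_h\cdot L_{h'}=L_h^2+\tfrac12\int\log(h'/h)\,c_1(L_h).
\end{equation}
We use these formulas also when $h,h'$ are not invariant under conjugation.

\begin{lem}\label{lem:herm}
We have $L_h\cdot L_{h'}=\frac12\log\big(\det(h+h')-\det h-\det h'\big)+O(1)$.
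\end{lem}
\begin{proof}
By \eqref{eq:Lh}, both sides are invariant under $\SL_2(\C)$, and they change equally when $h$ or $h'$ is scaled. So we may take $h=|x|^2+|z|^2$ and $h'=|x|^2+b|z|^2$ with $0<b\leq1$. Then both sides are bounded.
\end{proof}

Let $f\in V^\circ(\R)$. Let $\|\cdot\|_0$ be the metric on $\omega_{C_f}$ pulled back from $(g-1)L_h$, where $\det h=1$. For a smooth metric $\|\cdot\|=e^{-u}\|\cdot\|_0$, put
\[\Omega(\|\cdot\|)=(g-1)^2+\int_{C_f(\C)}u\,\big(c_1(\|\cdot\|)+c_1(\|\cdot\|_0)\big).\]
By \eqref{eq:Lh} this does not depend on $h$. For a metric pulled back from $\mathcal O(g-1)$, it is twice the self-intersection on $\P^1_\Z$. A metric on $\omega_{C_f}$ is the same thing as an area form $\|dt\|^{-2}\frac i2dt\wedge d\bar t$, where $t$ is a local coordinate.

\begin{defn}
Put $\Omega_\infty(f)=\Omega(\|\cdot\|_{\rm hyp})$, where $\|\cdot\|_{\rm hyp}$ is the metric of curvature $-1$.
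\end{defn}

\begin{lem}\label{lem:var}
If $\|\cdot\|$ is a smooth metric of total area $A$, then
\[\Omega_\infty(f)\geq\Omega(\|\cdot\|)-(2g-2)\log\frac{A}{4\pi(g-1)}.\]
\end{lem}
\begin{proof}
Write $\|\cdot\|=e^{-u}\|\cdot\|_{\rm hyp}$, and let $\mu$ be the hyperbolic probability measure. Then
\[\Omega(\|\cdot\|)-\Omega_\infty(f)=(2g-2)\int2u\,d\mu+\int u\,\tfrac i\pi\partial\bar\partial u.\]
The last integral is $\leq0$. By Jensen's inequality, $\int2u\,d\mu\leq\log\int e^{2u}d\mu$. Finally, $\int e^{2u}d\mu=A/4\pi(g-1)$.
\end{proof}

\begin{prop}\label{prop:sum}
For $f\in V^\circ(\Q)$ we have $\omega^2(C_f)=\sum_v\Omega_v(f)$. The function $\Omega_p$ is $\GL_2(\Z_p)$-invariant and locally constant on $V^\circ(\Z_p)$. The function $\Omega_\infty$ is continuous, is invariant under real matrices of determinant $\pm1$, and satisfies $\Omega_\infty(\lambda f)=\Omega_\infty(f)+(n-4)\log|\lambda|$.
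\end{prop}
\begin{proof}
On a regular model over $\Z$ mapping to $\P^1_\Z$, the bundle $(\cL,\|\cdot\|_{\rm hyp})$ has self-intersection $\Omega_\infty(f)$. Replacing $\cL$ by $\cP$ adds $\sum_p\Omega_p(f)$. Invariance follows from the definitions, and local constancy is Lemma \ref{lem:const}. The hyperbolic metric varies continuously in families. Finally, $\eta_{\lambda f}=\lambda^{-1/2}\eta_f$, so scaling $f$ adds $\frac12\log|\lambda|$ to $u$.
\end{proof}

\section{Adelic clusters}\label{sec:clusters}

\subsection{Finite places}
Let $F\in V^\circ(\Z_p)$ be primitive. Starting from $\dv F\subset\P^1_{\Z_p}$, blow up the closed points where the strict transform has multiplicity $\geq3$, until none is left.

\begin{defn}
Let $T_p$ be the set of points blown up. For $P\in T_p$, let $m_P$ be the multiplicity of the strict transform at $P$, and let $w_P=\log|k(P)|$. Let $E_P$ be the total transform of the exceptional curve of $P$.
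\end{defn}
The $E_P$ are pairwise orthogonal, and $E_P^2=-w_P$. Let $\Sigma_p\subset V(\Z_p)$ be the open and closed set of primitive forms whose divisor has no point of multiplicity $\geq3$. A form outside $\Sigma_p$ is zero or has a triple root modulo $p$. Hence $\Sigma_p$ has measure $1-O(p^{-2})$.

Consider the tree of homothety classes of lattices $\gamma\Z_p^2\subset\Q_p^2$. To each vertex attach the valuation $\Delta$ of the discriminant of a primitive multiple of $F\circ\gamma$.

\begin{defn}\label{def:red}
A form $f\in V^\circ(\Z_p)$ is \emph{reduced} if $f=p^\epsilon F$, with $\epsilon\in\{0,1\}$ and $F$ primitive, and $\Delta$ is minimal at the class of $\Z_p^2$. Let $\nu_p(f)$ be the number of vertices where $\Delta$ is minimal. A form $f\in V^\circ(\Z)$ is \emph{reduced} if it is reduced at every prime. We then write $f=dF$, with $d\geq1$ squarefree and $F$ primitive.
\end{defn}

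Call a form \emph{symmetric} if a non-trivial element of $\mathrm{PGL}_2(\C)$ permutes its roots.

\begin{lem}\label{lem:red}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $f$ is reduced at $p$, then $m_P\leq n/2$ for all $P\in T_p$.
\item Forms in $\Sigma_p\cap V^\circ(\Z_p)$ are reduced, with $\nu_p=1$.
\item The number $\nu_p$ is finite. It and reducedness are locally constant on $V^\circ(\Z_p)$.
\item Every hyperelliptic curve over $\Q$ has a reduced equation $f$. If $f$ is not symmetric, the reduced equations of the curve form $\prod_p\nu_p(f)$ orbits under $\GL_2(\Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to $\GL_2(\Z_p)$, a ray from the standard vertex is $k\mapsto\mathrm{diag}(p^k,1)$. Along it,
\[\Delta(k)-\Delta(0)=(n-1)\Big(nk-2\min_i\big(v_p(a_i)+(n-i)k\big)\Big),\]
where the $a_i$ are the coefficients of $F$. This is convex in $k$. For $k=1$, the minimum is the multiplicity of $\dv F$ at the point $p=x=0$. A point not defined over $\F_p$ has multiplicity at most $n/2$, and blowing up does not increase multiplicities. This proves (i) and (ii).

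If $\Delta(k)\leq\Delta(0)$, then $p^k$ divides $a_{n-1}$ and $a_n$, so $k\leq v_p(\disc F)$. This gives (iii).

The equations of $C_f$ are the forms $e^2f\circ\gamma$, with $e\in\Q^\times$ and $\gamma\in\GL_2(\Q)$. A choice of a minimising vertex at each prime determines $\gamma$ modulo $\Q^\times\GL_2(\Z)$. Then $e^2$ is determined by making the content squarefree. Two choices give the same orbit only if $f$ is symmetric.
\end{proof}

\subsection{The infinite place}\label{sec:inf}
For $\tau=u+it$ with $t>0$, put
\[\gamma_\tau=\begin{pmatrix}t^{1/2}&ut^{-1/2}\\0&t^{-1/2}\end{pmatrix},\qquad|\xi|_\tau=|\gamma_\tau^{-1}\xi|\quad(\xi\in\C^2).\]
The chordal distance $\rho(\xi,\xi')=|\det(\xi,\xi')|/|\xi|_\tau|\xi'|_\tau$ makes $\P^1(\C)$ a Euclidean sphere of diameter $1$.

Let $F\in V^\circ(\R)$, and write $F=\prod_{i=1}^n\det(\cdot,\alpha_i)$. We use the following facts from \cite[\S5]{SC}. The function $\tau\mapsto\sum_i\log|\alpha_i|_\tau$ attains its minimum $\ell(F)$ at a unique point $\tau(F)$. This point is continuous in $F$, and $\tau(F\circ\gamma)=\gamma^{-1}\tau(F)$ for $\gamma\in\SL_2(\R)$. For $\tau=\tau(F)$, the barycentre of the roots is the centre of the sphere. Unless stated otherwise, norms and distances refer to $\tau(F)$.

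\begin{defn}\label{def:Tinf}
For an integer $r\geq1$, join two roots if their distance is at most $n^{-3}e^{-r}$. Let $T_\infty$ be the set of pairs $P=(r,\mathfrak s)$, where $\mathfrak s$ is a connected component of this graph with $|\mathfrak s|\geq2$. Put $m_P=|\mathfrak s|$ and $w_P=1$.

Let $r_{ij}$ be the number of $P\in T_\infty$ containing both $\alpha_i$ and $\alpha_j$. Put $r_i=r_{ii}$ and $s_i=\max_{j<i}r_{ij}$, with $s_1=0$.
\end{defn}
For $i\neq j$ we have $\rho(\alpha_i,\alpha_j)\asymp e^{-r_{ij}}$. The points whose first root is $\alpha_i$ are those containing $\alpha_i$ with $s_i<r\leq r_i$. Hence
\begin{equation}\label{eq:Tinf}
|T_\infty|=\sum_i(r_i-s_i).
\end{equation}
We also have $m_P\leq n/2$. Indeed, $\mathfrak s$ has diameter less than $n^{-2}$. If $|\mathfrak s|\geq n/2+1$, the unit vectors pointing to the $n$ roots would have a sum of length at least $2-2/n$.

\subsection{Intersections}
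\begin{defn}\label{def:T}
Let $f=dF\in V^\circ(\Z)$ be reduced. Its \emph{adelic cluster picture} is the set $T=T_\infty\cup\bigcup_pT_p$ attached to $F$, with the numbers $m_P$ and $w_P$. Its \emph{total weight} is $N(f)=\log d+\sum_{P\in T}w_P$.
\end{defn}

\begin{nt}
Let $G=\prod_i\det(\cdot,\beta_i)$ be a factor of $F$ over $\Z$. Put $\ell(G)=\sum_i\log|\beta_i|_{\tau(F)}$. For finite $P$, let $m_P(G)$ be the multiplicity of the strict transform of $\dv G$. For $P\in T_\infty$, let it be the number of roots of $G$ in $P$. For two factors, put
\[(G\cdot G')=\ell(G)\deg G'+\ell(G')\deg G-\sum_{P\in T}m_P(G)m_P(G')w_P.\]
\end{nt}

\begin{lem}\label{lem:bez}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $G$ and $G'$ are coprime, then $(G\cdot G')\geq-O(1)$.
\item If $\deg G=k\geq2$, then $2(k-1)\ell(G)\geq\sum_{P\in T}m_P(G)(m_P(G)-1)w_P-O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
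We have
\[\log|\Res(G,G')|=\ell(G)\deg G'+\ell(G')\deg G+\sum_{i,j}\log\rho(\beta_i,\beta'_j).\]
The last sum is $-\sum_{T_\infty}m_P(G)m_P(G')+O(1)$. The left side is the intersection number of the two divisors above the finite primes. Blowing up $P$ lowers that number by $m_P(G)m_P(G')w_P$, and it stays non-negative. This proves (i).

Similarly, $\log|\disc G|=2(k-1)\ell(G)+\sum_{i\neq j}\log\rho(\beta_i,\beta_j)$. The scheme $\dv G$ is the spectrum of an order of discriminant $\disc G$. Blowing up a point $P$ of multiplicity $m$ enlarges this order by the index $|k(P)|^{m(m-1)/2}$. The discriminant remains a non-zero integer, which gives (ii).
\end{proof}

\section{A lower bound}\label{sec:lower}

\begin{lem}\label{lem:fin}
Let $p$ be any prime. Let $f=p^\epsilon F\in V^\circ(\Z_p)$, with $F$ primitive and $\epsilon\in\{0,1\}$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Omega_p(f)\geq-\epsilon(n-4)\log p-\frac12\sum_{P\in T_p}(m_P-2)^2w_P$.
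\item If $\epsilon=1$ and $T_p=\varnothing$, then $\Omega_p(f)\geq-\frac n4\log p$.
\item If $p\neq2$ and $f\in\Sigma_p$, then $\Omega_p(f)=0$, and the $x^idx/y$ with $0\leq i<g$ are a basis of integral differentials.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi$ be the special fibre of $\P^1_{\Z_p}$. Choose $\epsilon'\in\{0,\epsilon\}$, and put $R=\dv F+\epsilon'\Phi$. Blow up the points $P$ where the strict transform of $R$ has multiplicity $m'_P\geq3$, until none is left. Let $Y$ be the resulting surface and $R_Y$ the strict transform. Take $\cX$ mapping to $Y$.

By Riemann--Hurwitz, $\cN=\varpi^*(K_Y+\frac12R_Y)$ extends $\omega_{C_f}$. Since $\eta_f^2=(z\,dx-x\,dz)^2/f$, we have $\cL=\varpi^*(K_{\P^1}+\frac12\dv f)$. Therefore
\[\cN-\cL=-\tfrac12\varpi^*\Big((\epsilon-\epsilon')\Phi+\sum(m'_P-2)E_P\Big),\]
and so
\begin{equation}\label{eq:N}
\cN^2-\cL^2=-(\epsilon-\epsilon')(n-4)\log p-\tfrac12\sum(m'_P-2)^2w_P.
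\end{equation}

We claim that $\cK\geq\cN$. Let $\Gamma$ be a component of the special fibre of $\cX$. Its valuation restricts to that of a component $\Gamma'$ of a surface $Y'$, obtained from $Y$ by blowing up closed points \cite[Theorem 8.3.26]{Liu}. As $R_Y$ has multiplicity at most $2$ everywhere, $K_{Y'}+\frac12R_{Y'}$ is at least the pull-back of $K_Y+\frac12R_Y$. The coefficient of $\Gamma$ in $\cK-\varpi^*K_{Y'}$ is the exponent of the different. It is at least $e-1$, where $e$ is the ramification index. This settles the case $\Gamma'\not\subset R_{Y'}$. Otherwise $\Gamma'$ is the strict transform of $\Phi$ and $\epsilon=1$. Then $e=2$, and $\Gamma$ has coefficient $1=e-1$ in $\frac12\varpi^*R_{Y'}$. The claim follows.

Thus $\cN-\cP\leq\cK-\cP$, and Lemma \ref{lem:neg} gives $\Omega_p(f)\geq\cN^2-\cL^2$. Taking $\epsilon'=0$ in \eqref{eq:N} proves (i).

For (ii), take $\epsilon'=1$. The points blown up are double points of the strict transform of $\dv F$ lying on that of $\Phi$. So $m'_P=3$, and $\sum2w_P\leq\dv F\cdot\Phi=n\log p$.

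In (iii) we have $\cN=\cL$, so $\cK\geq\cL$ and $\Omega_p(f)\geq0$. The cover is \'etale over the generic point of $\Phi$. Hence $\cK-\cL$ is supported on curves contracted by $\varpi$. As $\cP\leq\cK$, Lemma \ref{lem:neg} with $D=\cL$ gives $\Omega_p(f)\leq0$. It also follows that $G\eta_f$ is a section of $\cK$ exactly when the form $G$ has coefficients in $\Z_p$.
\end{proof}

Now let $F\in V^\circ(\R)$. For $0\leq r\leq r_i$, put
\[\delta_{i,r}(\xi)=\big(\rho(\xi,\alpha_i)^2+e^{-2r}\big)^{1/2},\qquad\delta_i=\delta_{i,r_i}.\]
Let $L_{i,r}$ be the bundle attached to the hermitian form $|\xi|^2\delta_{i,r}(\xi)^2$, and $L_0$ the one attached to $|\xi|^2$. Lemma \ref{lem:herm} gives
\begin{equation}\label{eq:Lir}
L_{i,r}\cdot L_{j,s}=-\min(r,s,r_{ij})+O(1),\qquad L_0\cdot L_{i,r}=O(1).
\end{equation}
In other words, assign to $L_{i,r}$ the indicator vector in $\R^{T_\infty}$ of the first $r$ points containing $\alpha_i$, and assign $0$ to $L_0$. Then intersection numbers are minus scalar products, up to $O(1)$.

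\begin{lem}\label{lem:arch}
We have
\[\Omega_\infty(F)\geq(n-4)\ell(F)-\tfrac12\sum_{P\in T_\infty}(m_P-2)^2-O\big(\log(2+|T_\infty|)\big).\]
\end{lem}
\begin{proof}
The bundles $\sum_iL_{i,r_i}$ and $\sum_iL_{i,s_i}$ have vectors $(m_P)$ and $(m_P-1)$. Hence $\sum_i(2L_{i,s_i}-L_{i,r_i})-4L_0$ has degree $n-4$ and vector $(m_P-2)$. Multiply its metric by $e^{-\ell(F)}$, take the square root, and pull back by $\varpi$. This gives a smooth metric on $\omega_{C_F}$ with
\[\Omega(\|\cdot\|)=(n-4)\ell(F)-\tfrac12\sum_{T_\infty}(m_P-2)^2+O(1).\]
By Lemma \ref{lem:var}, it suffices to show that its area is $O(1+|T_\infty|)$.

Write $\rho_i=\rho(\xi,\alpha_i)$. The area is a constant times the integral over the sphere of
\[\prod_i(\delta_{i,s_i}/\delta_i)^2\cdot\prod_i\delta_i/\rho_i.\]
For $j\neq i$ we have $\max(\delta_i,\delta_j)\asymp\delta_{i,r_{ij}}$. So $\delta_{i,s_i}\asymp\max(\delta_i,\min_{j<i}\delta_j)$ for $i>1$. Using $\min(a,b)=ab/\max(a,b)$ and induction, we obtain $\prod_i\delta_i/\delta_{i,s_i}\asymp\min_i\delta_i$.

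Let $\alpha_j$ be the root nearest to $\xi$. For $i\neq j$ we have $\rho_i\geq\rho_j$ and $\rho_i\gg e^{-r_{ij}}$. Hence $\delta_i\asymp\rho_i\gg\delta_j$, and the integrand is $\asymp1/(\delta_j\rho_j)$. The integral of this function over the sphere is $O(1+r_j)$.
\end{proof}

Proposition \ref{prop:sum} and Lemmas \ref{lem:fin} and \ref{lem:arch} combine as follows.

\begin{prop}\label{prop:lower}
Let $f=dF\in V^\circ(\Z)$ be reduced. Let $d'$ be the product of the primes $p\mid d$ with $T_p=\varnothing$. Then
\[\omega^2(C_f)\geq(n-4)\ell(F)-\tfrac12\sum_{P\in T}(m_P-2)^2w_P+\big(\tfrac{3n}4-4\big)\log d'-O\big(\log(2+|T_\infty|)\big).\]
\end{prop}

\section{Forms with a given cluster picture}\label{sec:tail}
The goal of this section is the following uniformity estimate.

\begin{thm}\label{thm:tail}
There is $\epsilon_0>0$ such that, for all $X\geq1$ and $M\geq0$, the reduced forms $f\in V^\circ(\Z)$ with $\omega^2(C_f)\leq\log X$ and $N(f)\geq M$ lie in $O(e^{-\epsilon_0M}X^\sigma)$ orbits of $\SL_2(\Z)$.
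\end{thm}

\subsection{Types and cells}
For an integer $J\geq0$, let $\cA_J$ be the set of primitive reduced $F\in V^\circ(\Z)$ with
\[|\mathrm{Re}\,\tau(F)|\leq2e^J,\qquad e^J\leq2\,\mathrm{Im}\,\tau(F)<e^{J+1}.\]
Every orbit of primitive reduced forms has at least $e^J$ elements in some $\cA_J$. To see this, move $\tau(F)$ into $\cF$ and apply translations.

For $F\in\cA_J$, the norms $|\cdot|_{\tau(F)}$ and $|\cdot|_{ie^J}$ agree up to a bounded factor. Forms in $\cA_J$ can therefore be compared in a common norm. This changes $\ell$ and $\log\rho$ by $O(1)$.

For each $F$, number its irreducible factors $G_1,G_2,\dots$. Number its roots so that complex conjugates are consecutive.

\begin{defn}
The \emph{type} of $F$ consists of:
\begin{enumerate}[label=(\alph*)]
\item the sets $T_p$, and the multiplicities $m_P(G_b)$ at their points;
\item the matrix $(r_{ij})$, the action of conjugation on the indices of the roots, and the index of the factor to which each root belongs.
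\end{enumerate}
\end{defn}

\begin{lem}\label{lem:cell}
The forms of a given type in $\cA_J$ can be divided into $O(e^{|T_\infty|})$ \emph{cells}, such that the roots of any two forms in a cell satisfy $\rho(\alpha_i,\alpha'_i)\ll e^{-r_i}$ for all $i$.
\end{lem}
\begin{proof}
Suppose each $\alpha_j$ with $j<i$ has been confined to a disc of radius $O(e^{-r_j})$. Then $\alpha_i$ is confined to a disc of radius $O(e^{-s_i})$. If $\alpha_i$ is real, it lies in one of $O(e^{r_i-s_i})$ discs of radius $e^{-r_i}$.

Suppose instead that $\alpha_{i+1}$ is conjugate to $\alpha_i$. Then $r_{i+1}=r_i$ and $s_{i+1}=\max(s_i,r_{i,i+1})$. Moreover, $\alpha_i$ is within $O(e^{-r_{i,i+1}})$ of the real circle. So it lies in one of $O(e^{r_i-s_i}e^{r_{i+1}-s_{i+1}})$ discs of radius $e^{-r_i}$. The lemma follows from \eqref{eq:Tinf}.
\end{proof}

\subsection{Counting factors}
\begin{lem}\label{lem:irr}
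Fix a cell, an index $b$ and $S\geq0$, and let $k=\deg G_b$. Among the forms in the cell with $(G_b\cdot G_b)\leq S$, the factor $G_b$ takes $O\big(\exp(\frac{k+1}{2k}S)\big)$ values.
\end{lem}
\begin{proof}
In this proof $m_P$ means $m_P(G_b)$, and $i,j$ run over the roots of $G_b$. We may assume that there are two non-proportional values $G,G'$. They are coprime, and $\rho(\alpha_i,\alpha'_j)\ll e^{-r_{ij}}$ for all $i,j$. Estimating their resultant as in Lemma \ref{lem:bez} gives $(G\cdot G)+(G'\cdot G')\geq-O(1)$. Hence
\begin{equation}\label{eq:notneg}
(G\cdot G)+S\geq-O(1).
\end{equation}

Let $c$ be a large constant, and define $\lambda$ by $2k\lambda-\sum_Tm_P^2w_P=S+c$. Let $Y$ be the blow-up of $\P^1_\Z$ at the finite points of $T$. Using the roots of $G$, form on $Y$ the bundle
\[\cM=\sum_iL_{i,r_i}-\sum_{P\text{ finite}}m_PE_P,\]
and multiply its metric by $e^{-\lambda}$. This metric is invariant under conjugation and has positive curvature. By \eqref{eq:Lir}, $\cM^2=S+c+O(1)$.

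Every value $G''$ is a section of $\cM$, whose divisor is the strict transform of $\dv G''$. Its norm at $\xi$ is
\[\ll e^{\ell(G'')-\lambda}\prod_i\frac{\rho(\xi,\alpha''_i)}{\delta_i(\xi)}\ll e^{-c/2k}.\]
For large $c$, all the values therefore have supremum norm at most $1$.

Let $R$ be the strict transform of $\dv G$, which is irreducible. The section $G$ shows that $\cM$ has non-negative degree on every integral curve other than $R$. On $R$ its degree is
\[k\ell(G)+k\lambda+\sum_{i,j}\log\delta_i(\alpha_j)-\sum_{P\text{ finite}}m_P^2w_P=\tfrac12\big((G\cdot G)+S+c\big)+O(1).\]
By \eqref{eq:notneg}, this is positive for large $c$. Thus $\cM$ is nef, and Proposition \ref{prop:cliff} applies.
\end{proof}

Write $F=\pm F_+F_-$, where $F_+$ is the product of the $G_b$ with $(G_b\cdot G_b)>0$. Let $n_\pm=\deg F_\pm$ and $\ell_\pm=\ell(F_\pm)$. Put
\[\kappa=\frac{n_++1}{2n_+},\qquad Q=\kappa\,(F_+\cdot F_+).\]
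If $n_+=0$ we take $\kappa=1$, so that $Q=0$.

\begin{lem}\label{lem:Q}
For every real $Q_0$, a cell contains $O(e^{Q_0})$ forms with $Q\leq Q_0$.
\end{lem}
\begin{proof}
Fix the set of indices $b$ occurring in $F_+$. Lemma \ref{lem:irr} with $S=0$ leaves $O(1)$ choices for $F_-$. By the Cauchy--Schwarz inequality at each $P$,
\[\sum_{G_b\mid F_+}\frac{(G_b\cdot G_b)}{\deg G_b}\leq\frac{(F_+\cdot F_+)}{n_+}\qquad\text{if }n_+>0.\]
In particular $Q\geq0$, so we may assume $S=Q_0/\kappa\geq0$. If $F_+$ is trivial or irreducible, we are done by Lemma \ref{lem:irr}.

Otherwise $\deg G_b+1\leq n_+$ for every $G_b\mid F_+$. Fix the integer parts of the $(G_b\cdot G_b)$, and apply Lemma \ref{lem:irr} to each factor. In total there are $O((1+S)^ne^{S/2})$ choices for $F_+$. This is $O(e^{\kappa S})$.
\end{proof}

\subsection{The main identity}
For $P\in T$, write $m=m_P$ and $m_\pm=m_P(F_\pm)$. Define
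\begin{align*}
U&=(n+1)\ell(F)-\frac\sigma2\sum_{P\in T}(m-2)^2w_P,\qquad A=(F_+\cdot F_-),\\
D&=(n_-+1)\ell_-+J-\frac{n+1}{2(n-1)}\sum_{P\in T}m_-(m_--1)w_P.
\end{align*}
Thus $U$ is $\sigma$ times the first two terms of the bound in Proposition \ref{prop:lower}. Expanding the definitions gives
\begin{equation}\label{eq:id}
U=Q+A+D-J+\sum_{P\in T}b_Pw_P,
\end{equation}
where
\[b_P=\kappa m_+^2+m_+m_-+\frac{n+1}{2(n-1)}m_-(m_--1)-\frac\sigma2(m-2)^2.\]

\begin{lem}\label{lem:AD}
We have $A,D\geq-O(1)$. Fix the type, the indices occurring in $F_+$, and the integer parts of $U,A,D$. Then $J$ takes $O(1+|D|)$ values.
\end{lem}
\begin{proof}
The bound on $A$ is Lemma \ref{lem:bez}(i). If $n_-=0$, then $D=J$. If $n_-\geq2$, then $D\geq J-O(1)$ by Lemma \ref{lem:bez}(ii), since $\frac{n_-+1}{n_--1}\geq\frac{n+1}{n-1}$. Both claims follow in these cases.

Let $n_-=1$, so that $D=2\ell_-+J$. A non-zero integer vector has $|\xi|^2_{ie^J}\geq e^{-J}$, hence $D\geq-O(1)$. The numbers $U$ and $A$ determine $\ell_++\ell_-$ and $\ell_++(n-1)\ell_-$. So the integer parts of $U,A,D$ determine $J$ up to $O(1)$.
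\end{proof}

\begin{lem}\label{lem:num}
There is $\beta>0$, depending only on $n$, such that $b_P\geq2+\beta$ for finite $P$, and $b_P\geq1+\beta$ for $P\in T_\infty$.
\end{lem}
\begin{proof}
Since $b_P$ takes finitely many values, strict inequalities suffice. Recall that $2\leq m\leq n/2$, and that $m\geq3$ if $P$ is finite. From $\kappa\geq\frac12$ we get $b_P\geq2+u(m)-v$, where
\[u(m)=(m-2)\Big(2-\frac{5(m-2)}{2(n-4)}\Big),\qquad v=m_-\Big(\frac12-\frac{m_--1}{n-1}\Big).\]
If $m=2$, then $u(m)=0$ and $v<1$, so $b_P>1$.

For $m\geq3$ we show that $u(m)>v$. The function $u$ is concave, and
\[u(3)=2-\frac5{2(n-4)},\qquad u(n/2)=\frac{3(n-4)}8,\qquad v\leq\min\Big(\frac m2,\frac{(n+1)^2}{16(n-1)}\Big).\]
If $n\geq14$, then $u(m)>m/2$ at both endpoints, and hence throughout. If $n=8,10,12$, then $u(m)\geq11/8$ and $v<1$. If $n=6$, then $u(3)=3/4$ and $v\leq49/80$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}
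Fix a type, and write $w_{\rm fin}=\sum_{P\text{ finite}}w_P$. Fix also $J$, the indices occurring in $F_+$, and the integer parts of $U,A,D$. By \eqref{eq:id} and Lemmas \ref{lem:cell}, \ref{lem:Q} and \ref{lem:num}, the number of such $F\in\cA_J$ is
\[\ll\exp\big(J+U-A-D-\beta|T_\infty|-(2+\beta)w_{\rm fin}\big).\]
Multiply by $e^{-J}$ and sum, using Lemma \ref{lem:AD}. For every real $U_0$ we obtain
\[\sum_Je^{-J}\,\#\{F\in\cA_J\text{ of this type},\ U\leq U_0\}\ll\exp\big(U_0-\beta|T_\infty|-(2+\beta)w_{\rm fin}\big).\]
The number of orbits in the theorem is at most the sum of the left side over all types and all $d$ with $N\geq M$, for a suitable $U_0$. Since $\sigma(\frac{3n}4-4)\geq\frac74$, Proposition \ref{prop:lower} lets us take
\[U_0=\sigma\log X-\tfrac74\log d'+O\big(\log(2+|T_\infty|)\big).\]

The integer $d/d'$ is a product of distinct primes with $T_p\neq\varnothing$. So $N\leq\log d'+|T_\infty|+2w_{\rm fin}$. Put $\epsilon_0=\min(\beta/4,1/2)$, and insert the factor $e^{\epsilon_0(N-M)}\geq1$. It remains to prove the convergence of
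\[\sum_{d'}d'^{-5/4}\sum_{\rm(b)}(2+|T_\infty|)^{O(1)}e^{-\beta|T_\infty|/2}\prod_p\Big(1+2\sum_{T_p\neq\varnothing}\ \prod_{P\in T_p}|k(P)|^{-2-\beta/2}\Big).\]
Here the second sum is over part (b) of the type, and each $T_p$ comes with its multiplicities. As $r_{ij}\leq|T_\infty|$, there are only polynomially many choices of (b) for each value of $|T_\infty|$. So it is enough to bound the product.

Consider the sets $T_p$ with $\prod_P|k(P)|=p^k$. Such a set is a forest with at most $k$ vertices. It has at most $n$ leaves, since distinct leaves lie on distinct branches of $\dv F$. Along a path from a root to a leaf, the degrees $[k(P):\F_p]$ and the multiplicities $m_P(G_b)$ are monotone and at most $n$. Hence there are $O(k^{O(1)})$ abstract forests with these labels.

Each point lies on the special fibre of $\P^1_{\Z_p}$ or on the exceptional curve of its parent. Given the parent, it therefore has at most $|k(P)|+1\leq\frac32|k(P)|$ possible positions. The factor at $p$ is thus
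\[1+O\Big(\sum_{k\geq1}k^{O(1)}\big(\tfrac32p^{-1-\beta/2}\big)^k\Big)=1+O(p^{-1-\beta/2}),\]
and the product converges.\qed

\section{Asymptotic count}\label{sec:count}
In this section implied constants may also depend on the chosen functions.

\subsection{Lattice points}
We use Ekedahl's sieve in the form of \cite[Lemmas 4.1 and 5.1]{Poo}. Measure densities in $\Z^k$ by boxes all of whose sides tend to infinity. Then a proper subvariety has density $0$. If $Z\subset\mathbb A^k_\Z$ is closed and $Z_\Q$ has codimension $\geq2$, then the points reducing into $Z$ modulo some prime $p>M$ have upper density tending to $0$ as $M\to\infty$.

Put $I_p(\psi)=\int_{V(\Z_p)}\psi\,df$ and $I_\infty(\psi)=\frac12\int_{\tau(f)\in\cF}\psi\,df$.

\begin{prop}\label{prop:lattice}
Let $\Lambda$ be $\ell$ or $\Omega_\infty/(n-4)$. Let $\phi\geq0$ be a test function at $\infty$ such that $\ell-\Lambda$ is bounded above where $\phi\neq0$, and put $\psi_\infty=\phi\cdot1_{\Lambda\leq0}$. For each $p$, let $\psi_p\geq0$ be locally constant and $\GL_2(\Z_p)$-invariant on $V(\Z_p)$, with $\psi_p=1_{\Sigma_p}$ for almost all $p$. Consider
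\[B^{-n-1}\sum_f\psi_\infty(f/B)\prod_p\psi_p(f),\]
summed over $\GL_2(\Z)$-orbits in $V^\circ(\Z)$. As $B\to\infty$, the contribution
\begin{enumerate}[label=(\roman*)]
\item of the forms without a rational root tends to $\prod_vI_v(\psi_v)$;
\item of the forms with a rational root tends to $\frac1{2g}\prod_vI_v(W_v\psi_v)$;
\item of the symmetric forms tends to $0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\theta\geq0$ be a continuous, compactly supported, $\mathrm{SO}_2$-invariant function on the upper half plane, with integral $1$ for $du\,dt/t^2$. Put $\Psi(f)=\psi_\infty(f)\theta(\tau(f))$, extended by $0$ to $V(\R)$. This function is bounded and has bounded support. It is continuous away from $\Lambda=0$ and $\disc=0$. By homogeneity these sets are null, both in $V(\R)$ and in the hyperplane $a_0=0$.

The image of $\psi_\infty df$ under $\tau$ is an invariant measure, and $\cF$ has area $\pi/3$. Hence
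\begin{equation}\label{eq:Iinf}
I_\infty(\psi_\infty)=\frac\pi6\int\Psi\,df,\qquad I_\infty(W_\infty\psi_\infty)=\frac\pi6\int W_\infty\Psi\,df.
\end{equation}
For a $\GL_2(\Z)$-invariant set $\mathcal S\subset V^\circ(\Z)$, consider
\begin{equation}\label{eq:unfold}
\frac12\int_\cF\sum_{f\in\mathcal S}\Psi\Big(\frac{f\circ\gamma_\tau}B\Big)\prod_p\psi_p(f)\,\frac{du\,dt}{t^2}.
\end{equation}
By unfolding, this is the sum of $\psi_\infty(f/B)\prod_p\psi_p(f)$ over the orbits in $\mathcal S$, each divided by the order of its stabiliser in $\mathrm{PGL}_2(\Z)$. That order is bounded, and equals $1$ unless $f$ is symmetric. So it suffices to prove (i)--(iii) for \eqref{eq:unfold}. Its non-zero terms satisfy
\begin{equation}\label{eq:box}
|a_k|\ll Bt^{k-g-1}\qquad(0\leq k\leq n).
\end{equation}

\emph{Terms with $a_0\neq0$.} If there are any, all the bounds \eqref{eq:box} are $\gg1$. The inner sum is therefore $O(B^{n+1})$, uniformly in $\tau$.

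Fix $\tau$ and let $B\to\infty$. Forms with a triple root have codimension $2$. By Riemann sums and the sieve, the inner sum over all forms, divided by $B^{n+1}$, tends to $\int\Psi\,df\cdot\prod_pI_p(\psi_p)$. Symmetric forms have density $0$, since for $n\geq6$ they lie in a proper subvariety. Forms with a rational root have density $0$, since they have a root modulo every prime.

By dominated convergence and \eqref{eq:Iinf}, these terms contribute $\prod_vI_v(\psi_v)$ to (i), and nothing to (ii) or (iii).

\emph{Terms with $a_0=0$.} These forms have a rational root, and $a_1\neq0$. For fixed $a_1$, the sum over $a_2,\dots,a_n$ is $O((Bt)^{n-1})$ by \eqref{eq:box}. Replace $t$ by the variable $s=a_1t^g/B$. This is the coefficient of $x^{n-1}z$ in $f\circ\gamma_\tau/B$, so it is bounded. We have
\[(Bt)^{n-1}\frac{dt}{t^2}=\frac{B^{n+1}}{g\,a_1^2}\,|s|\,|ds|.\]
As $\sum a_1^{-2}$ converges, dominated convergence applies in the variables $(a_1,s,u)$.

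Fix these variables and let $B\to\infty$. Then $t\to\infty$, so that eventually $\tau\in\cF$, and the ranges of $a_2,\dots,a_n$ all tend to infinity. In these coordinates too, a triple root has codimension $2$ and symmetric forms lie in a proper subvariety. So symmetric forms contribute nothing. For almost all $s$, the inner sum divided by $(Bt)^{n-1}$ tends to
\[\int\Psi(0,s,\mathbf a)\,d\mathbf a\cdot\prod_p\lambda_p(a_1),\qquad\text{where }\lambda_p(a_1)=\int_{\Z_p^{n-1}}\psi_p(0,a_1,\mathbf a)\,d\mathbf a.\]
By invariance, $\lambda_p(a_1)$ depends only on $|a_1|_p$. The contribution to (ii) is therefore
\begin{equation}\label{eq:cusp}
\frac1{2g}\int|s|\,\Psi(0,s,\mathbf a)\,ds\,d\mathbf a\cdot\prod_p\sum_{k\geq0}p^{-2k}\lambda_p(p^k).
\end{equation}

Finally, parametrise pairs (form, root) by moving the root to $(1:0)$, using $\mathrm{SO}_2$ or $\GL_2(\Z_p)$. The Jacobian is $|a_1|_v$. The projective line has volume $\pi$ over $\R$, and $1+1/p$ over $\Q_p$. Hence
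\begin{align*}
\int W_\infty\Psi\,df&=\pi\int|s|\,\Psi(0,s,\mathbf a)\,ds\,d\mathbf a,\\
I_p(W_p\psi_p)&=(1-p^{-2})\sum_{k\geq0}p^{-2k}\lambda_p(p^k).
\end{align*}
With \eqref{eq:Iinf} and $\zeta(2)=\pi^2/6$, this turns \eqref{eq:cusp} into $\frac1{2g}\prod_vI_v(W_v\psi_v)$.
\end{proof}

The last formula also gives $I_p(W_p)=1$, and so $I_p(W_p1_{\Sigma_p})=1-O(p^{-2})$.

\subsection{Proof of Theorem \ref{thm:main}}
Finiteness follows from Theorem \ref{thm:tail} with $M=0$. By linearity we may assume $0\leq\phi_v\leq1$. By Lemma \ref{lem:red}(iv), it suffices to sum
\[\prod_v\phi_v(f)\prod_p\nu_p(f)^{-1}\]
over the orbits of reduced forms with $\omega^2(C_f)\leq\log X$, and to show that only $o(X^\sigma)$ of these orbits are symmetric.

Choose $M\geq1$ such that $\phi_p=1$ for $p>e^M$, and then a large integer $M'$. Let $\chi$ be a continuous non-decreasing function, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define cut-offs
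\[\chi_\infty(f)=\chi\big(M'\min_{i\neq j}\rho(\alpha_i,\alpha_j)\big),\qquad
\chi_p=\begin{cases}1_{v_p(\disc)\leq M'}&\text{if }p\leq e^M,\\1_{\Sigma_p}&\text{if }p>e^M.\end{cases}\]

Insert $\prod_v\chi_v(f)$ in the sum. For $p>e^M$ we then have $\nu_p=1$ and $\Omega_p=0$. For $p\leq e^M$, the support of $\chi_p$ is a compact open subset of $V^\circ(\Z_p)$, on which $\Omega_p$ takes finitely many values. Split the sum according to these values. On each part, the condition $\omega^2\leq\log X$ reads
\[\Omega_\infty(f/B)\leq0,\qquad\text{where }B^{n+1}=X^\sigma\prod_pe^{-\sigma\Omega_p}.\]
By Lemma \ref{lem:arch}, $\ell-\Omega_\infty/(n-4)$ is bounded above where $\chi_\infty\neq0$. So Proposition \ref{prop:lattice} applies. Symmetric forms are negligible, and the two truncated sums, divided by $X^\sigma$, tend to
\begin{equation}\label{eq:trunc}
\prod_v\mu_v(\chi_v\phi_v)\qquad\text{and}\qquad\frac1{2g}\prod_v\mu_v(\chi_vW_v\phi_v).
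\end{equation}

Next we bound the number of orbits with $\prod_v\chi_v\neq1$. By Theorem \ref{thm:tail}, only $O(e^{-\epsilon_0M}X^\sigma)$ orbits have $N(f)\geq M$. Suppose $N(f)<M$. Then $f\in\Sigma_p$ for all $p>e^M$, and $\chi_\infty(f)=1$ once $M'$ is large. So the cut-offs affect $f$ only if $v_p(\disc f)>M'$ for some $p\leq e^M$. Moreover, Proposition \ref{prop:lower} gives $(n-4)\ell(f)\leq\log X+O_M(1)$. The measure of the set $v_p(\disc)>M'$ tends to $0$ as $M'\to\infty$. By Proposition \ref{prop:lattice} with $\Lambda=\ell$, we conclude that
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\ \limsup_{M'\to\infty}\ \limsup_{X\to\infty}\ X^{-\sigma}\,\#\Big\{\text{orbits with }\prod_v\chi_v\neq1\Big\}=0.
\end{equation}

It remains to take the same limits in \eqref{eq:trunc}. By Theorem \ref{thm:tail}, these products are bounded independently of $M$ and $M'$. As $M'\to\infty$, the factors at $\infty$ and at $p\leq e^M$ increase to $\mu_v(\phi_v)$ and $\mu_v(W_v\phi_v)$. The remaining factors are $1-O(p^{-2})$. The resulting products are non-decreasing in $M$, so they converge to the stated Euler products.

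For $\phi_v=1$, every factor is positive and is at least $1-O(p^{-2})$ at $p$. Hence $c_0$ and $c_1$ are finite and positive.\qed

\subsection{Proof of Corollary \ref{cor:main}}
Part (i) is immediate. By the reduction type we mean the multiplicities, arithmetic genera and intersection numbers of the components of the minimal regular model. This and the Tamagawa number are locally constant by Lemma \ref{lem:const}. Their level sets thus define test functions, which gives (ii).

For (iii), by \eqref{eq:tight} it suffices to treat the reduced forms with $\prod_v\chi_v(f)=1$, for fixed $M$ and $M'$. Compare the integral differentials with the lattice spanned by the $x^idx/y$, $0\leq i<g$. At $p>e^M$ the lattices agree and $\Omega_p=0$, by Lemma \ref{lem:fin}(iii). At $p\leq e^M$ their relative index and $\Omega_p$ are bounded, by compactness and Lemma \ref{lem:const}.

At infinity, $e^{-\ell(f)}f$ is $\SL_2(\R)$-equivalent to a form in a fixed compact subset of $V^\circ(\R)$. The $L^2$-norm of $\bigwedge_ix^idx/y$ is continuous, $\SL_2(\R)$-invariant and homogeneous of degree $-g/2$ in $f$. Therefore
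\[h_F(C_f)=\tfrac g2\,\ell(f)+O_{M,M'}(1),\qquad\omega^2(C_f)=(2g-2)\,\ell(f)+O_{M,M'}(1),\]
and (iii) follows.\qed

\appendix
\section{Small sections of nef line bundles}\label{app:A}
A hermitian line bundle on an arithmetic surface is \emph{nef} if its curvature is semipositive and its degree on every integral curve is non-negative. It is \emph{effective} if it has a non-zero section of supremum norm at most $1$. Computing with that section shows that a nef bundle and an effective bundle have non-negative intersection.

A bound of the following shape is \cite[Theorem B]{YZ}. We need the exact coefficient, so we include a proof.

\begin{prop}\label{prop:cliff}
Let $\cM$ be a nef and effective hermitian line bundle of degree $k\geq1$ on a projective model of $\P^1_\Q$. Then $\cM$ has $O_k\big(\exp(\frac{k+1}{2k}\cM^2)\big)$ sections of supremum norm at most $1$.
\end{prop}
\begin{proof}
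Let $G_1,\dots,G_{k+1}$ be independent sections realising the successive minima. Put $t_i=-\log\|G_i\|_{\sup}-\frac12\log(k+1)$, and let $r$ be the number of $i$ with $t_i\geq0$. The number of sections in question is $O_k(\exp\sum_{i\leq r}t_i)$, by the standard bound in terms of successive minima \cite[\S2.2]{YZ}. Since $\cM^2\geq0$, we may assume $r\geq1$.

After blowing up the model, we may assume that for each $i\leq r$ the subsheaf $\cM_i\subset\cM$ generated by $G_1,\dots,G_i$ is invertible. Give it the smooth semipositive metric
\[\|G\|_i=\|G\|\Big/\Big(\sum_{j\leq i}e^{2t_j}\|G_j\|^2\Big)^{1/2}.\]
With the metric $e^{t_i}\|\cdot\|_i$ it is generated by sections of norm at most $1$, and is therefore nef. For $r<i\leq k+2$, put $\cM_i=\cM$ and reset $t_i=0$.

Let $k_i=\deg\cM_i$. Then $k_1=0$, $\cM_1^2=0$, and $i-1\leq k_i\leq k$ for $i\leq k+1$. For $i<j$, the inclusion of sheaves shows that $\cM_j-\cM_i$ is effective. Intersecting it with the two nef bundles above gives
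\[\cM_j^2-\cM_i^2\geq(t_i+t_j)(k_j-k_i).\]
In particular $\cM^2\geq\cM_{k+1}^2\geq k(t_1+t_{k+1})$. Using consecutive indices instead,
\[\cM^2\geq\sum_{i=1}^k(t_i+t_{i+1})(k_{i+1}-k_i)\geq\sum_{i=1}^k(t_i+t_{i+1}).\]
The last step is partial summation, as the $t_i$ are non-increasing and $k_{i+1}\geq i$. The two inequalities give $2\sum_it_i\leq(1+1/k)\cM^2$.
\end{proof}

\section{Local constancy}\label{app:B}
\begin{lem}\label{lem:const}
Let $f\in V^\circ(\Z_p)$. There is a regular model $\cX$ of $C_f$, mapping to $\P^1_{\Z_p}$, with the following property. For every $f'$ close to $f$, there is such a model $\cX'$ of $C_{f'}$ and an isomorphism of special fibres over $\P^1_{\F_p}$ which preserves intersection numbers and the divisor $\cK-\cL$.

Consequently $\Omega_p$, the reduction type and the Tamagawa number are locally constant. The relative index of the integral differentials and the lattice spanned by the $x^idx/y$ is locally bounded.
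\end{lem}
\begin{proof}
Let $\mathcal W$ be the double cover $y^2=f$ of $\P^1_{\Z_p}$. By Lipman's theorem it has a resolution $\cX$ obtained by normalisations and blow-ups of closed points. So $\cX$ is the blow-up of an ideal $I$ containing some $p^c$. As the generic fibre is smooth, we may assume that $p^c$ also lies in the Jacobian ideal on both standard affine charts of $\mathcal W$.

Let $f'\equiv f\pmod{p^N}$ with $N>2c$, and define $\mathcal W'$ likewise. In the $p$-adic completion of each chart of $\mathcal W$, Newton's method solves $y'^2=f'(x')$ with $(x',y')\equiv(x,y)\pmod{p^{N-c}}$. This gives isomorphisms between the completed charts of $\mathcal W$ and $\mathcal W'$ which are the identity modulo $p^{N-c}$.

Let $\cX'$ be the blow-up of $\mathcal W'$ along the same closed subscheme. The isomorphisms lift to the completed blow-ups, so $\cX'$ is regular. Over the overlap of the two charts they differ by an automorphism which is trivial modulo $p^{N-c}$. On a chart of the blow-up, $I$ is generated by a divisor of $p^c$. So the lift of this automorphism is trivial modulo $p^{N-2c}$. The isomorphisms therefore glue on the special fibres.

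Intersections of distinct components are computed in completed local rings, and they determine the self-intersections. The relative canonical divisor of $\cX\to\mathcal W$ is also computed after completion. It differs from $\cK-\cL$ by the divisor of $2$. This proves the first statement.

The components to be contracted, and hence the divisor $\cK-\cP$, are determined by the intersection matrix and the degrees of $\cK$ \cite[\S9.3]{Liu}. So $\Omega_p$ and the reduction type agree for $f$ and $f'$. The isomorphisms persist after unramified base change, so the component groups agree as Galois modules. Finally, $H^0(\cX,\cL)$ is spanned by the $x^idx/y$, and its index relative to $H^0(\cX,\cK)$ is bounded in terms of $\cK-\cL$.
\end{proof}

\end{document}
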